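\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Composite Wannier functions as eigenvectors\\[2pt] of the projected position operator}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P$ be the projection on an isolated group of Bloch bands. In dimension one, the eigenvectors of $PxP$ are exponentially localized Wannier functions. We extend this method to dimensions two and three, for any number of bands, by using the single operator $P(\omega\cdot x)P$ with an irrational direction $\omega$. For $d=2$ we prove a zero--one law. Either this operator has an eigenbasis of exponentially localized Wannier functions for almost every $\omega$, or it has continuous spectrum for every irrational $\omega$. The first case occurs exactly when $P(x_1+\tau x_2)P$ has non-empty resolvent set for some non-real $\tau$, and this condition is open and dense when the Chern number vanishes. For $d=3$ we show that an open and dense set of time reversal symmetric projections have such an eigenbasis for a set of directions of positive measure.
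\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Generalities}

The existence of exponentially localized Wannier functions in periodic insulators is well understood. After Kohn's work in dimension one \cite{Ko} and Nenciu's theorem for a single band \cite{N}, it was shown in \cite{Pa,BPCMM} that for $d\le3$ the only obstructions are the Chern numbers, which vanish under time reversal symmetry. Constructive proofs followed \cite{FMP,CHN}. For $d=2$, an existence theorem without periodicity has recently been obtained on the lattice \cite{Bo}.

These constructions involve arbitrary choices, which in practice are fixed by a nonlinear minimization \cite{MV}. In dimension one there is a more direct way. If $P$ is the projection on the bands, then $PxP$ has discrete spectrum and its eigenvectors are exponentially localized Wannier functions \cite{Ki,NN}. They solve a linear eigenvalue problem which contains no choice of gauge. Whether this method extends to higher dimensions is the last of five questions listed by Cornean, Herbst and Nenciu \cite{CHN}. The difficulty is that the operators $Px_jP$ do not commute, while each of them alone localizes in one direction only. To our knowledge, the closest results are the following.

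\begin{enumerate}
\item Prodan \cite{Pr} uses a radial function of the position. The eigenvectors are then localized in the radial variable.
\item Lu, Stubbs and Watson \cite{LSW} diagonalize the coordinates one after the other. They obtain exponentially localized bases, also without periodicity, under the assumption that the spectrum of $Px_1P$ splits into uniformly separated clusters.
\item Gerhard, Wang, Cerjan and Benalcazar \cite{GWCB} propose to locate the Wannier centres with a Dirac type operator built from $P(x_1+ix_2)P$.
\item For a single band, the eigenvalue problem for $P(\omega\cdot x)P$ is a scalar cohomological equation, solvable for every Diophantine $\omega$. This elementary argument has no counterpart for composite bands.
\end{enumerate}

We answer the question for periodic systems with any number of bands. For $d=2$ we characterize the projections for which the method works, with no smallness or gap assumption on the projected positions. For $d=3$ we show that it works for generic time reversal symmetric projections.

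Paragraph \ref{s:setting} describes the setting, and paragraphs \ref{s:two} and \ref{s:three} contain the results. They are proved in Sections \ref{sec2} and \ref{sec3}.

\subsection{From periodic projections to covariant derivatives}\label{s:setting}

The configuration space is either $\R^d$ or $\mathcal B+\Z^d$ with $\mathcal B$ finite, and wave functions may have finitely many components. Write $x=y+\gamma$ with $y$ in the unit cell and $\gamma\in\Z^d$. The Bloch--Floquet transform
\[
\psi\mapsto\sum_{\gamma\in\Z^d}e^{2\pi ik\cdot\gamma}\psi(y+\gamma)
\]
is unitary onto $L^2(\T^d;\cH)$, where $\T^d=\R^d/\Z^d$ and $\cH$ is the Hilbert space of the cell. We consider orthogonal projections $P$ which commute with the translations and whose fibres $P(k)$ are real analytic, of finite rank $N<\dim\cH$. This includes the projections on isolated groups of bands of periodic Schr\"odinger and tight-binding operators. We compare projections in the $C^1$ norm of $k\mapsto P(k)$.

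We call $P$ \emph{admissible} if there is a real analytic periodic isometry $\Xi(k):\C^N\to\cH$ with range $\Ran P(k)$. This is necessary for the existence of exponentially localized Wannier functions, and we assume it throughout. For $d\le3$ it means that the Chern numbers vanish \cite{Pa}. We call $P$ \emph{real} if $\overline{P(k)}=P(-k)$. For $d\le3$ a real $P$ is admissible, and one can take $\overline{\Xi(k)}=\Xi(-k)$ \cite{FMP,CHN}. For real $P$ we always work with such a frame.

The frame identifies $\Ran P$ with $L^2(\T^d;\C^N)$, and $2\pi Px_jP$ with
\begin{equation}\label{X}
X_j=D_j+A_j(k),\qquad D_j=-i\partial_{k_j},\qquad A_j=\Xi^*(D_j\Xi)+2\pi\,\Xi^*y_j\Xi .
\end{equation}
The matrices $A_j$ are Hermitian, periodic and real analytic. If $P$ is real, then $\overline{A_j(k)}=A_j(-k)$. Linear combinations of the $X_j$ are defined on smooth functions and then closed. For $\omega\in\R^d$ the operator $\omega\cdot X$ is self-adjoint.

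The parallel transport in the direction $\omega$ is the solution of
\begin{equation}\label{U}
\partial_sU_\omega(s,k)=-i(\omega\cdot A)(k+s\omega)\,U_\omega(s,k),\qquad U_\omega(0,k)=1.
\end{equation}
For $\theta,\eta\in\R^{d-1}$ and $l\in\Z$ we put
\[
W_l(\theta,\eta)=U_{(1,\eta)}(l,(0,\theta)),\qquad W(\theta)=W_1(\theta,0).
\]
The matrix $W(\theta)$ is the Wilson loop along the first axis.

\begin{definition}
A vector $\omega\in\R^d$ is a {\em Wannier direction} for $P$ if $\Ran P$ has an orthonormal basis
\[
\{w_j(\cdot-\gamma):\ 1\le j\le N,\ \gamma\in\Z^d\}
\]
of eigenvectors of $P(\omega\cdot x)P$, with $e^{a|x|}w_j$ square integrable for some $a>0$.
\end{definition}

If $P$ is real and the components of $\omega$ are rationally independent, then the $w_j$ can be chosen real; see Lemma \ref{l:cocycle}.

\begin{problem}\label{problem}
Which projections have Wannier directions, and how many?
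\end{problem}

\subsection{The two-dimensional case}\label{s:two}

Our first main result solves Problem \ref{problem} for $d=2$.

\begin{theorem}\label{thm1}
Let $d=2$, let $N\ge1$, and let $P$ be admissible.

\noindent{\rm (i)} The following properties are equivalent:
\begin{enumerate}
\item[{\rm (a)}] for some $\tau\in\C\setminus\R$, the operator $P(x_1+\tau x_2)P$ on $\Ran P$ has non-empty resolvent set;
\item[{\rm (b)}] for some irrational $t$, the operator $P(x_1+tx_2)P$ has pure point spectrum;
\item[{\rm (c)}] Lebesgue almost every $\omega\in\R^2$ is a Wannier direction for $P$.
\end{enumerate}
If they hold, we call $P$ {\em regular}.

\noindent{\rm (ii)} $P$ is regular if $N=1$, or if $P(\omega\cdot x)P$ has a spectral gap for some $\omega\ne0$.

\noindent{\rm (iii)} Regular projections are open and dense among the admissible ones, and also among the real ones. If a real analytic family $P_\lambda$, with $\lambda$ in an open interval, has one regular member, then $P_\lambda$ is regular for all $\lambda$ outside a discrete set.

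\noindent{\rm (iv)} There are real projections with $N=2$ which are not regular.
\end{theorem}

Thus one irrational direction with pure point spectrum, with no information on the decay of the eigenvectors, forces exponential localization in almost all directions. Property (a) is the invertibility of one elliptic operator on the Brillouin torus. By (ii), it holds for the periodic projections which satisfy the hypothesis of \cite{LSW}.

\begin{remark}\label{r:ideas}
We describe the proof of (i). The eigenvalue problem for $X_1+tX_2$ is the reducibility problem for a quasi-periodic $U(N)$ cocycle which need not be close to a constant. The obstruction is the transverse velocity $\Omega_t$ of the flow generated by $X_1+tX_2$. This is the degree studied by Krikorian \cite{Kr}, Fr\k{a}czek \cite{Fr}, Karaliolios \cite{Ka} and Hou, Pan and Zhou \cite{HPZ}. These works fix the frequency, and give density of reducible cocycles or almost reducibility. They do not decide whether a given cocycle is reducible, and at a fixed Diophantine frequency non-reducibility is generic near the constants \cite{El}.

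We let the slope $t$ vary and make it complex. For $\operatorname{Im}\tau>0$, the operator $X_1+\tau X_2$ is a Cauchy--Riemann operator. We show that an averaged logarithm of its determinant is a non-positive subharmonic function of $\tau$, and that it tends to $-\infty$ at every irrational $t$ with $\Omega_t\neq0$. If it is finite at one point, then $\Omega_t=0$ almost everywhere. Near a slope with $\Omega_t=0$, renormalization and a KAM argument give a positive proportion of Wannier directions, and the Lebesgue density theorem finishes the proof.

This three-step scheme is modelled on the work of Avila and Krikorian \cite{AK}, with the determinant in the place of Kotani theory. The subharmonicity is in the spirit of Quillen's curvature formula \cite{Q}, and the upper bound is related to the determinant inequality of \cite{BFS}. We prove both directly.
\end{remark}

\subsection{The three-dimensional case}\label{s:three}

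We say that $P$ has a \emph{simple Wilson loop} if $W(\theta)$ has $N$ distinct eigenvalues for every $\theta\in\T^{d-1}$. This does not depend on the frame. The ranges of the eigenvalues may overlap, so the spectrum of $Px_1P$ may be the whole line. Our second main result is the following.

\begin{theorem}\label{thm2}
${}$

\noindent{\rm (i)} Let $d\ge2$ and let $P$ have a simple Wilson loop. Assume that $P$ is real or that $d=2$. Then there is a constant $C$ such that, for all small $\eps>0$, the vector $(1,\eta)$ is a Wannier direction for every $\eta\in[-\eps,\eps]^{d-1}$ outside a set of measure at most $C\eps^d$.

\noindent{\rm (ii)} For $d=2,3$, the projections with a simple Wilson loop are open and dense among the real ones. For $d=2$ they are also open and dense among the admissible ones.

In particular, for $d=3$ and for an open and dense set of real projections, $P(\omega\cdot x)P$ has an eigenbasis of real, exponentially localized Wannier functions for a set of $\omega$ of positive measure.
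\end{theorem}

\begin{remark}
Theorem \ref{thm2} is less complete than Theorem \ref{thm1}: we do not know whether almost every direction works when $d=3$. In both theorems, density refers to perturbations of the projection, and we do not claim that these can be realized by changing a scalar potential. We make no claim about the optimal decay rate or about non-periodic systems.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

The first two subsections hold in any dimension and will be used again in Section \ref{sec3}. We put $m=d-1$.

\subsection{Reduction to a cocycle}

For fixed $\eta\in\R^m$, the maps
\begin{equation}\label{action}
g_{l,n}(\theta,v)=(\theta+l\eta+n,\ W_l(\theta,\eta)v),\qquad (l,n)\in\Z\times\Z^m,
\end{equation}
define an action of $\Z^d$ on $\R^m\times\C^N$. Conjugation by a map $b:\R^m\to U(N)$ replaces the matrix of $g_{l,n}$ by $b(\theta+l\eta+n)^{-1}W_l(\theta,\eta)b(\theta)$.

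\begin{lemma}\label{l:cocycle}
${}$

\noindent{\rm (i)} A vector $\omega$ is a Wannier direction if and only if there are a real analytic $B:\T^d\to U(N)$ and a constant real diagonal $\Lambda$ with $(\omega\cdot X)B=B\Lambda$. Here $\omega\cdot X$ acts on each column.

\noindent{\rm (ii)} If conjugation by a real analytic $b$ makes the matrices of a set of generators of \eqref{action} constant, then $(1,\eta)$ is a Wannier direction.

\noindent{\rm (iii)} If $P$ is real and $\omega$ is a Wannier direction with rationally independent components, then the $w_j$ can be chosen real.
\end{lemma}

\begin{proof}
(i) Translation by $\gamma$ becomes multiplication by $e^{2\pi i\gamma\cdot k}$. It maps eigenvectors of $\omega\cdot X$ to eigenvectors and adds $2\pi\omega\cdot\gamma$ to the eigenvalue. The translates of $N$ functions form an orthonormal basis of $\Ran P$ exactly when these functions correspond to the columns of a unitary matrix $B(k)$. By the Paley--Wiener theorem, their exponential decay is equivalent to the analyticity of $B$.

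(ii) After conjugation all the matrices are constant. They commute, so we may assume that they are diagonal. Multiply $b$ on the right by a diagonal matrix whose entries are suitable exponentials $e^{i\mu\cdot\theta}$. This makes $b$ periodic, with $W_1(\theta,\eta)b(\theta)=b(\theta+\eta)e^{-i\Lambda}$ for some real diagonal $\Lambda$. Then
\[
B(s,\theta+s\eta):=U_{(1,\eta)}(s,(0,\theta))\,b(\theta)\,e^{is\Lambda}
\]
is real analytic and $\Z^d$-periodic, and it satisfies the equation in (i).

(iii) Let $\lambda_j$ be the eigenvalue of $P(\omega\cdot x)P$ on $w_j$. After translating the $w_j$, we may assume that $\lambda_i-\lambda_j\in\omega\cdot\Z^d$ only if $\lambda_i=\lambda_j$. The eigenspace of $\lambda_j$ is then spanned by the $w_i$ with $\lambda_i=\lambda_j$. It is invariant under complex conjugation, so it has a real orthonormal basis. All other eigenspaces are translates of these.
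\end{proof}

\subsection{A local reducibility lemma}

The next lemma is of Dinaburg--Sinai type \cite{DS}. We include the proof because the parameter is the frequency, and because we need polynomial dependence on the constants.

For a matrix function of a parameter $\alpha$, let $\|\cdot\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant. If $f(\theta,\alpha)$ is holomorphic and $\Z^m$-periodic in $|\operatorname{Im}\theta|<h$, let $\|f\|_h=\sup_\theta\|f(\theta,\cdot)\|_{\rm Lip}$. These norms are submultiplicative. For a Hermitian matrix $L$ put
\[
\rho_n(\alpha,L)=\min\big\{|e^{i(2\pi n\cdot\alpha-\lambda+\lambda')}-1|:\ \lambda,\lambda'\in\sigma(L)\big\}.
\]

\begin{lemma}\label{l:kam}
There is an integer $\nu=\nu(m,N)$ with the following property. Let $0<\kappa\le1/2$, let $J\subset\R^m$ be a compact cube, and let $J_0\subset J$ be compact. Let $L(\alpha)$, $\alpha\in J$, be Hermitian, with $\|L(\alpha)\|\le\pi-2\kappa$ and with Lipschitz constant at most $1/\kappa$. Assume that
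\begin{equation}\label{res}
\big|\{\alpha\in J:\ \rho_n(\alpha,L'(\alpha))<\delta\}\big|\le\delta|J|/\kappa
\end{equation}
whenever $n\in\Z^m\setminus\{0\}$, $0<\delta\le\kappa$, and $L'$ is Hermitian with $\|L'-L\|_{\rm Lip}\le\kappa$. Let $f(\theta,\alpha)$, $\alpha\in J_0$, be Hermitian for real $\theta$, with $\|f\|_\kappa\le\kappa^\nu$.

Then there is a compact set $J_\infty\subset J_0$ with $|J_0\setminus J_\infty|\le\kappa|J|$ such that, for every $\alpha\in J_\infty$, the matrix
\[
b(\theta+\alpha)^{-1}e^{iL(\alpha)}e^{if(\theta,\alpha)}b(\theta)
\]
is constant for some real analytic $b:\T^m\to U(N)$.
\end{lemma}

\begin{proof}
Below, $C$ depends only on $m$ and $N$. Put
\[
e_j=\kappa^{\nu(3/2)^j},\qquad \gamma_j=e_j^{1/20},\qquad h_j=\kappa(1+2^{-j})/2,
\]
and start with $L_0=L$ and $f_0=f$. Suppose that for $\alpha$ in a compact set $J_j$ the matrix has been conjugated to $e^{iL_j}e^{if_j}$. Suppose also that $\|f_j\|_{h_j}\le e_j$, and that $L_j$ is defined on all of $J$ with $\|L_j-L\|_{\rm Lip}\le\kappa$. Let
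\[
J_{j+1}=\{\alpha\in J_j:\ \rho_n(\alpha,L_j(\alpha))\ge\gamma_j|n|^{-m-1}\ \text{for all }n\neq0\}.
\]
By \eqref{res}, $|J_j\setminus J_{j+1}|\le C\gamma_j|J|/\kappa$.

Let $\hat f_j$ be the mean of $f_j$ in $\theta$. For $\alpha\in J_{j+1}$ we solve
\begin{equation}\label{hom}
e^{-iL_j}g(\theta+\alpha)e^{iL_j}-g(\theta)=f_j(\theta)-\hat f_j
\end{equation}
with $g$ of mean zero. On the $n$-th Fourier coefficient, the left side is a normal operator for the Hilbert--Schmidt product. Its inverse has norm at most $|n|^{m+1}/\gamma_j$, and Lipschitz constant at most $C\kappa^{-1}|n|^{2m+3}/\gamma_j^2$. Hence
\[
\|g\|_{h_{j+1}}\le(2^j/\kappa)^C\gamma_j^{-2}e_j .
\]
By \eqref{hom}, a bound of the same form holds for $g(\theta+\alpha)$. By uniqueness, $g$ is Hermitian for real $\theta$.

Define $L_{j+1}$ and $f_{j+1}$, using principal logarithms, by
\[
e^{iL_{j+1}}=e^{iL_j}e^{i\hat f_j},\qquad
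e^{-ig(\theta+\alpha)}e^{iL_j}e^{if_j(\theta)}e^{ig(\theta)}=e^{iL_{j+1}}e^{if_{j+1}(\theta)}.
\]
The first order terms in $f_{j+1}$ cancel by \eqref{hom}. Thus, if $\nu$ is large,
\[
\|f_{j+1}\|_{h_{j+1}}\le(2^j/\kappa)^C\gamma_j^{-4}e_j^2\le e_{j+1}.
\]
Since $\|L_j(\alpha)\|\le\pi-\kappa$, we also have $\|L_{j+1}-L_j\|_{\rm Lip}\le\kappa^{-C}e_j$ on $J_{j+1}$. We extend this difference to a Hermitian function on $J$, entry by entry, with a bound of the same form.

For large $\nu$ we have $\sum_j\kappa^{-C}e_j\le\kappa$ and $\sum_jC\gamma_j\le\kappa^2$, so the induction continues and the total loss of measure is at most $\kappa|J|$. On $J_\infty=\bigcap_jJ_j$, the product of the factors $e^{ig}$ converges uniformly in $|\operatorname{Im}\theta|<\kappa/2$. It is the required $b$.
\end{proof}

We will verify \eqref{res} with the following observation. Let $n\ge1$, and let $\varphi$ be a monotone function on an interval of length at most $1$, whose difference quotients lie between $c_1n$ and $c_2n$ in modulus. Then
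\begin{equation}\label{mono}
\big|\{|e^{i\varphi}-1|<\delta\}\big|\le C(c_1,c_2)\,\delta .
\end{equation}
Indeed, the set consists of $O(n)$ intervals of length $O(\delta/n)$. Recall also that the ordered eigenvalues of a Hermitian matrix are $1$-Lipschitz functions of the matrix.

\subsection{The drift}

For the rest of this section $d=2$. We write $X=X_1$, $Y=X_2$ and $H_t=X+tY$. We call $t$ a \emph{Wannier slope} if $(1,t)$ is a Wannier direction. The curvature
\[
F=i[X,Y]=\partial_1A_2-\partial_2A_1+i[A_1,A_2]
\]
is a Hermitian matrix function with $\int_{\T^2}\tr F=0$.

Fix an irrational $t$, and put $\omega=(1,t)$ and $U=U_\omega$. Then $(e^{-isH_t}\phi)(k+s\omega)=U(s,k)\phi(k)$, and
\begin{equation}\label{heis}
e^{isH_t}Ye^{-isH_t}=Y+sF_s,\qquad F_s(k)=\frac1s\int_0^sU(r,k)^*F(k+r\omega)U(r,k)\,dr .
\end{equation}
By the mean ergodic theorem, $F_s$ converges in $L^2(\T^2)$ as $|s|\to\infty$. The limit $\Omega_t$ is a bounded Hermitian matrix function, which we call the \emph{drift}. It satisfies $\Omega_t(k)=U(s,k)^*\Omega_t(k+s\omega)U(s,k)$. By ergodicity its eigenvalues are almost everywhere constant, and their sum is $\int\tr F=0$.

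\begin{lemma}\label{l:drift}
Let $t$ be irrational.

\noindent{\rm (i)} If $H_t$ has pure point spectrum, then $\Omega_t=0$.

\noindent{\rm (ii)} If $\Omega_t=0$, then $F_s(k)\to0$ as $|s|\to\infty$, for every $k$.
\end{lemma}

\begin{proof}
(i) By \eqref{heis}, $e^{isH_t}e^{i\lambda Y/s}e^{-isH_t}=e^{i\lambda(Y/s+F_s)}$. On the domain of $Y$ we have $Y/s+F_s\to\Omega_t$ strongly, so the right side tends strongly to $e^{i\lambda\Omega_t}$. On each eigenvector of $H_t$, the left side tends to the identity. Hence $e^{i\lambda\Omega_t}=1$ for all real $\lambda$.

(ii) If we replace $F$ by $F_{s_0}$ in the integral defining $F_s$, the result changes by $O(s_0/|s|)$. The linear flow is uniquely ergodic, so $\limsup_{|s|\to\infty}\|F_s(k)\|\le\int_{\T^2}\|F_{s_0}\|$. Now let $s_0\to\infty$.
\end{proof}

\subsection{A subharmonic determinant}

Let $\tau=t+i\eps$ with $\eps>0$, and let $a=(a_1,a_2)\in\R^2$. Put
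\[
Y_a=Y-a_2,\qquad H_a=X-a_1+tY_a,\qquad M=H_a+i\eps Y_a=X+\tau Y-z,
\]
where $z=a_1+\tau a_2$. The operator $M$ is elliptic. It has index zero, being a bounded perturbation of $D_1+\tau D_2$. Moreover,
\[
M^*M=H_a^2+\eps^2Y_a^2+\eps F,\qquad MM^*=H_a^2+\eps^2Y_a^2-\eps F .
\]
Define
\[
\Theta(s)=\Tr e^{-sM^*M}=\Tr e^{-sMM^*}.
\]
This is $2\pi\Z^2$-periodic in $a$. We write $\langle\cdot\rangle$ for the average over $a\in[0,2\pi]^2$, and we set
\begin{equation}\label{u}
u(\tau)=-\int_0^\infty\Big(\langle\Theta\rangle(s)-\frac{N}{4\pi\eps s}\Big)\frac{ds}{s}.
\end{equation}
This is the average of $\log\det M^*M$, in the zeta regularization.

We use the standard heat expansion on a flat two-torus. For a connection $\nabla$ with curvature $R$, and a matrix potential $E$,
\begin{equation}\label{heat}
\Tr e^{-s(\nabla^*\nabla+E)}=\frac1{4\pi s}\Big(\int\tr\big[1-sE+s^2(\tfrac12E^2+\tfrac1{12}R_{ij}R_{ij})\big]\,d{\rm vol}+O(s^3)\Big).
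\end{equation}
In a smooth family the remainder estimate is locally uniform, also after differentiation in the parameters; see \cite{Gi} and \cite[Section 2.7]{BGV}.

\begin{proposition}\label{p:det}
${}$

\noindent{\rm (i)} $\langle\Theta\rangle(s)\ge N/(4\pi\eps s)$ for all $s>0$. Hence $u\le0$.

\noindent{\rm (ii)} The function $u$ is subharmonic in the upper half-plane, or identically $-\infty$.

\noindent{\rm (iii)} If $X+\tau Y$ has non-empty resolvent set, then $u(\tau)>-\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $V=1$ or $V=Y_a$, let
\[
\Gamma_V(s)=\int_0^s\Tr\big(Ve^{-rM^*M}Ve^{-(s-r)MM^*}\big)\,dr\ \ge0 .
\]
Replace $M$ by $M+wV$ with $w\in\C$. Then $\partial_w\Theta=-s\Tr(M^*Ve^{-sM^*M})$. By Duhamel's formula, at $w=0$,
\[
\partial_{\bar w}\partial_w\Theta=-s\Tr\big(V^2e^{-sM^*M}\big)+s\int_0^s\Tr\big(Ve^{-rM^*M}V\,Me^{-(s-r)M^*M}M^*\big)\,dr .
\]
Since $Me^{-(s-r)M^*M}M^*=-\partial_se^{-(s-r)MM^*}$, this is the identity
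\begin{equation}\label{key}
\partial_{\bar w}\partial_w\Theta(s)=-s\,\Gamma_V'(s).
\end{equation}

\textbf{Step 2.} We determine the behaviour at $s=0$. With Pauli matrices $\sigma_1,\sigma_3$ and $\lambda\in\R$, let
\[
\mathcal D_\lambda=\begin{pmatrix}M^*M&\lambda Y_a\\ \lambda Y_a&MM^*\end{pmatrix}
=H_a^2+\eps^2\Big(Y_a+\frac{\lambda\sigma_1}{2\eps^2}\Big)^2+\eps\sigma_3F-\frac{\lambda^2}{4\eps^2}.
\]
Apart from the last constant, this operator is of the type in \eqref{heat}, for a flat metric of area $1/\eps$. The potential $\eps\sigma_3F$ is traceless. Neither the potential nor the curvature depends on $\lambda$. Therefore
\[
\Tr e^{-s\mathcal D_\lambda}=\frac{e^{s\lambda^2/(4\eps^2)}}{4\pi\eps s}\big(2N+cs^2+O(s^3)\big),
\]
with $c$ independent of $\lambda$. At $\lambda=0$ the left side is $2\Theta(s)$. By Duhamel's formula, its coefficient of $\lambda^2$ is $s\Gamma_{Y_a}(s)$. So, locally uniformly in $(\tau,a)$,
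\begin{equation}\label{small}
\Theta(s)=\frac N{4\pi\eps s}+O(s),\qquad \Gamma_{Y_a}(s)=\frac N{8\pi\eps^3s}+O(s).
\end{equation}
In particular, \eqref{u} converges at $s=0$. The difference $M^*M-MM^*$ is bounded. Duhamel's formula and H\"older's inequality for traces therefore give $\Gamma_1(s)=s\Theta(s)(1+O(s))$, and $\Gamma_1(s)\to N/(4\pi\eps)$ as $s\to0$.

\textbf{Step 3.} Take $V=1$. Then the left side of \eqref{key} is $\partial_{\bar z}\partial_z\Theta$, and its average vanishes by periodicity. Hence $\langle\Gamma_1\rangle(s)$ is constant, equal to $N/(4\pi\eps)$. H\"older's inequality gives $\Gamma_1(s)\le s\Theta(s)$, which proves (i).

Take $V=Y_a$. Then the left side of \eqref{key} is $\partial_{\bar\tau}\partial_\tau\Theta$ at fixed $a$. Put
\[
u_{\delta,S}(\tau)=\frac N{4\pi\eps\delta}-\int_\delta^S\langle\Theta\rangle(s)\frac{ds}s .
\]
We obtain
\[
\partial_{\bar\tau}\partial_\tau u_{\delta,S}=\frac N{8\pi\eps^3\delta}-\langle\Gamma_{Y_a}\rangle(\delta)+\langle\Gamma_{Y_a}\rangle(S).
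\]
By \eqref{small}, $u_{\delta,S}$ has a locally uniform limit $u_S$ as $\delta\to0$, and $\partial_{\bar\tau}\partial_\tau u_S=\langle\Gamma_{Y_a}\rangle(S)\ge0$. The subharmonic functions $u_S$ decrease to $u$ as $S\to\infty$. This proves (ii).

In the situation of (iii), the resolvent of $X+\tau Y$ is compact, and hence meromorphic in $z$. If $\mu(z)$ is the smallest singular value of $M$, then $\log\mu$ is locally integrable. For $s\ge1$ we have $\Theta(s)\le e^{-s\mu^2/2}\Theta(1/2)$. Thus $\int_1^\infty\Theta(s)\,ds/s\le C(1+|\log\mu|)$, and (iii) follows.
\end{proof}

\subsection{The drift vanishes for almost every slope}

\begin{proposition}\label{p:ae}
If {\rm (a)} holds, then $\Omega_t=0$ for almost every $t$.
\end{proposition}

\begin{proof}
Taking the adjoint if necessary, we may assume that (a) holds at some $\tau_0$ in the upper half-plane. Then $u(\tau_0)>-\infty$. Since $u$ is subharmonic and non-positive, $u(\tau_0)$ is at most the Poisson integral of $u$ over the line $\operatorname{Im}\tau=\eps$, for every $0<\eps<\operatorname{Im}\tau_0$. By Fatou's lemma, the set of $t$ with $u(t+i\eps)\to-\infty$ as $\eps\to0$ is null. We show that it contains every irrational $t$ with $\Omega_t\ne0$.

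Fix such a $t$. Since $\Omega_t$ is traceless, it has an eigenvalue $v<0$. Choose a measurable periodic unit vector $e(k)$ with $\Omega_t(k)e(k)=ve(k)$. Let $\mathbf M$ be the differential operator $H_t+i\eps Y$, now acting in $L^2(\R^2;\C^N)$. By Floquet theory,
\[
\langle\Theta\rangle(s)=\mathcal T\big(e^{-s\mathbf M^*\mathbf M}\big),
\]
where $\mathcal T$ is the integral over $[0,1]^2$ of the trace of the kernel on the diagonal.

We construct a family of approximate zero modes of $\mathbf M$. For $k\in\R^2$, use coordinates $(r,\rho)$ for the point $k+r\omega+(0,\rho)$, and use the unitary frame
\[
E_k(r,\rho)=U(r,k+(0,\rho))\,\Pi,\qquad \Pi=U_{(0,1)}(\rho,k).
\]
In this frame $H_t=-i\partial_r$. Also $Y=-i\partial_\rho+\tilde A$, where $\tilde A=0$ at $r=0$ and $\partial_r\tilde A=E_k^*FE_k$. Hence
\[
\tilde A=r\tilde F,\qquad \tilde F=\Pi^*F_r(k+(0,\rho))\Pi .
\]
In the variables $\sigma=\sqrt\eps\,r$ and $\zeta=\rho/\sqrt\eps$ we get
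\[
\mathbf M=\sqrt\eps\,\big(-i\partial_\sigma+\partial_\zeta+i\sigma\tilde F\big).
\]
The normalized Gaussian $f=c\exp\big(v(\sigma^2+\zeta^2)/4-iv\sigma\zeta/2\big)$ is annihilated by $-i\partial_\sigma+\partial_\zeta+iv\sigma$. Put $\Psi_k=f(\sigma,\zeta)E_k\,e(k)$. Our changes of variables preserve area, so $\|\Psi_k\|=1$ and
\[
\eps^{-1}\|\mathbf M\Psi_k\|^2=\int\sigma^2|f(\sigma,\zeta)|^2\,\big|(\tilde F-\Omega_t(k))e(k)\big|^2\,d\sigma\,d\zeta .
\]
Fix $\sigma\ne0$ and $\zeta$, and let $\eps\to0$. Then $|r|\to\infty$ and $\rho\to0$. So $\tilde F\to\Omega_t$ in $L^2(\T^2)$ as a function of $k$, and $\tilde F$ stays uniformly bounded. By dominated convergence,
\begin{equation}\label{quasi}
\eps^{-1}\int_{[0,1]^2}\|\mathbf M\Psi_k\|^2\,dk\to0 .
\end{equation}

The operator $\mathcal Sg=\int_{\R^2}\Psi_k\,g(k)\,dk$ commutes with lattice translations. Young's inequality gives $\|\mathcal S\|\le\|f\|_{L^1}$. Let $T=e^{-s\mathbf M^*\mathbf M/\eps}$. A periodic kernel and its adjoint have the same Hilbert--Schmidt norm per cell. Applying this to $T^{1/2}\mathcal S$, we get
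\[
\int_{[0,1]^2}(\Psi_k,T\Psi_k)\,dk\le\|f\|_{L^1}^2\,\mathcal T(T).
\]
On the other hand, $(\Psi_k,T\Psi_k)\ge1-s\eps^{-1}\|\mathbf M\Psi_k\|^2$. With \eqref{quasi} this yields
\[
\liminf_{\eps\to0}\ \langle\Theta\rangle(s/\eps)\ge\|f\|_{L^1}^{-2}\qquad\text{for every }s>0.
\]
The integrand in \eqref{u} is non-negative. Substituting $s/\eps$ for $s$ and using Fatou's lemma, we find for every $S>1$
\[
\liminf_{\eps\to0}\big(-u(t+i\eps)\big)\ge\|f\|_{L^1}^{-2}\log S-\frac N{4\pi}.
\]
Hence $u(t+i\eps)\to-\infty$.
\end{proof}

\subsection{From zero drift to Wannier slopes}

In this subsection $t_0$ is irrational and $\Omega_{t_0}=0$. We use the renormalization of \cite{Kr,AK}, and keep track of its dependence on the slope. The matrices $W_l(\theta,t)$ extend holomorphically to complex $\theta$ and $t$, as long as the path in \eqref{U} stays in the domain of analyticity of $A$.

\begin{lemma}\label{l:flat}
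For every $R>0$ we have $W_l(\theta,t)-W_l(0,t_0)\to0$ as $T\to\infty$, uniformly for integers $|l|\le RT$ and complex $\theta,t$ with $|\theta|\le R/T$ and $|t-t_0|\le R/T^2$.
\end{lemma}

\begin{proof}
Put $U_0(s)=U_{(1,t_0)}(s,0)$ and $Z(s)=U_0(s)^{-1}U_{(1,t)}(s,(0,\theta))$, for $|s|\le RT$. The two paths differ by $\delta(s)=\theta+(t-t_0)s=O(1/T)$ in the second coordinate. By Taylor's formula,
\[
Z'=-i\big(\delta G+O(T^{-2})\big)Z,\qquad G(s)=U_0(s)^*\big(\partial_2(A_1+t_0A_2)\big)(s,t_0s)\,U_0(s).
\]
By Gronwall's inequality $Z$ is bounded, and so $(\delta Z)'=O(T^{-2})$.

The formula for $F$ gives $G=(U_0^*A_2U_0)'-U_0^*FU_0$, where $A_2$ and $F$ are evaluated at $(s,t_0s)$. By Lemma \ref{l:drift}(ii),
\[
\mathcal G(s):=\int_0^sG=O(1)-sF_s(0)=o(T)
\]
uniformly for $|s|\le RT$. An integration by parts gives
\[
Z(s)-1=-i\,\mathcal G(s)\delta(s)Z(s)+i\int_0^s\mathcal G\,(\delta Z)'+O(1/T)=o(1).\qedhere
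\]
\end{proof}

\begin{proposition}\label{p:dens}
There are $c>0$ and arbitrarily large integers $q$ such that the interval $[t_0-8q^{-2},t_0+8q^{-2}]$ contains a compact set of Wannier slopes of measure at least $cq^{-2}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: change of generators.} Let $p'/q'$ and $p/q$ be consecutive continued fraction convergents of $t_0$, with $0<q'\le q$. For complex $\alpha$ with $|\alpha-1/2|\le1$, put
\[
t(\alpha)=\frac{p+\alpha p'}{q+\alpha q'},\qquad \beta=p'-q't(\alpha)=\frac{\pm1}{q+\alpha q'} .
\]
Then $qt(\alpha)-p=\alpha\beta$, $|\beta|\le2/q$, and $|t'(\alpha)|=|\beta|^2$. Since $t_0\in t([0,1])$, we have $|t(\alpha)-t_0|\le8q^{-2}$. For $\alpha\in[0,1]$ we also have $|t'(\alpha)|\ge1/(4q^2)$.

For real $\alpha$, the action \eqref{action} with $\eta=t(\alpha)$ is generated by $g_{-q',p'}$ and $g_{q,-p}$. In the variable $\xi=\theta/\beta$ these maps are
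\[
(\xi,v)\mapsto(\xi+1,C(\xi,\alpha)v),\qquad(\xi,v)\mapsto(\xi+\alpha,S(\xi,\alpha)v),
\]
where $C=W_{-q'}(\beta\xi,t(\alpha))$ and $S=W_q(\beta\xi,t(\alpha))$.

Apply Lemma \ref{l:flat} with $T=q$, and pass to a subsequence of the convergents. Then $C\to C_*$ and $S\to S_*$, where $C_*$ and $S_*$ are constant unitary matrices. The convergence is uniform for $\alpha$ in the disc and $\xi$ in bounded subsets of $\C$. By Cauchy's estimates, the $\alpha$-derivatives tend to zero for $\alpha\in[0,1]$. The two maps commute, so $C_*$ and $S_*$ commute. From now on $\alpha\in[0,1]$.

\textbf{Step 2: normalization of the first generator.} Its $j$-th iterate has the matrix $C_j=W_{-jq'}(\beta\xi,t(\alpha))$. For fixed $j$ we have $C_j\to C_*^j$ and $\partial_\alpha C_j\to0$.

Let $|\operatorname{Im}\xi|\le2$. Along the path defining $C_j$, the anti-Hermitian part of $\omega\cdot A$ is $O(1/q)$. Its full $\alpha$-derivative is $O(|\xi|/q+(1+|s|)/q^2)$. The path has $|s|\le|j|q$. So, uniformly in large $q$,
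\[
\|C_j^{-1}\|+\|\partial_\alpha C_j^{-1}\|\le{\rm const}\,(1+|\xi|)\,e^{{\rm const}\,|j|}.
\]
The entire function $\chi(\xi)=\int_{-1/2}^{1/2}e^{-\pi(\xi+r)^2}dr$ has Gaussian decay in the strip, and $\sum_j\chi(\xi+j)=1$. Define
\[
b_1(\xi)=\sum_{j\in\Z}\chi(\xi+j)\,C_j(\xi)^{-1}C_*^j .
\]
From $C_j(\xi)=C_{j-1}(\xi+1)C(\xi)$ we get
\begin{equation}\label{norm}
C(\xi)b_1(\xi)=b_1(\xi+1)C_* .
\end{equation}
By dominated convergence, $b_1\to1$ and $\partial_\alpha b_1\to0$, uniformly on bounded parts of the strip.

The holomorphic function $Q(\xi)=b_1(\bar\xi)^*b_1(\xi)$ satisfies $Q(\xi+1)=C_*Q(\xi)C_*^{-1}$. Hence $Q\to1$ uniformly on the whole strip. The function $b_2=b_1Q^{-1/2}$ is therefore well defined, and it is unitary for real $\xi$. It satisfies \eqref{norm} and has the same convergence properties as $b_1$.

Write $C_*=e^{i\varphi_1}e^{iK}$, where $\varphi_1\in\R$ and $K$ is a Hermitian function of $C_*$ with $\|K\|<\pi$. Conjugation by $b_2(\xi)e^{i\xi K}$ turns the matrix of the first generator into the scalar $e^{i\varphi_1}$. The new matrix $\tilde S$ of the second generator is $1$-periodic, because the generators commute. It converges to $e^{-i\alpha K}S_*$, together with its $\alpha$-derivative, uniformly for $|\operatorname{Im}\xi|\le1$.

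\textbf{Step 3: application of Lemma \ref{l:kam}.} Write $e^{-iK/2}S_*=e^{i\varphi_2}e^{iL_*}$, where $L_*$ is Hermitian, commutes with $K$, and has $\|L_*\|<\pi$. Put $L(\alpha)=L_*-(\alpha-1/2)K$. Fix a compact interval $J\subset[0,1]$ around $1/2$ on which $\|L(\alpha)\|<\pi$. Then
\[
\tilde S=e^{i\varphi_2}e^{iL(\alpha)}e^{if(\xi,\alpha)},
\]
where $f$ is Hermitian for real $\xi$ and $\|f\|_1\to0$ along the subsequence.

Let $\|L'-L\|_{\rm Lip}\le(\pi-\|K\|)/2$, and let $\lambda,\lambda'$ be two of the ordered eigenvalues of $L'$. For $n\neq0$, the function $2\pi n\alpha-\lambda+\lambda'$ is monotone. Its difference quotients lie between $(\pi-\|K\|)|n|$ and $4\pi|n|$ in modulus. By \eqref{mono}, the hypotheses on $L$ in Lemma \ref{l:kam} hold for some $\kappa\le1/2$ independent of $q$.

For large $q$ in the subsequence we obtain a compact set $J_\infty\subset J$, with $|J_\infty|\ge|J|/2$, on which $\tilde S$ is conjugate to a constant. The conjugation is $1$-periodic, so it leaves the first generator unchanged. By Lemma \ref{l:cocycle}(ii), $t(J_\infty)$ consists of Wannier slopes. Its measure is at least $|J|/(8q^2)$.
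\end{proof}

\subsection{End of the proof}

\textbf{Proof of (i).} Assume (a). By Propositions \ref{p:ae} and \ref{p:dens}, a measurable kernel of the set of Wannier slopes has positive upper density at almost every point of $\R$. By the Lebesgue density theorem its complement is null. This gives (c). Clearly (c) implies (b).

Assume (b). By Lemma \ref{l:drift}(i) and Proposition \ref{p:dens}, there is a Wannier slope $t$. Let $B$ and $\Lambda$ be as in Lemma \ref{l:cocycle}(i), and let $\tau=t+i\eps$. Then
\[
B^*(X+\tau Y)B=D_1+\tau D_2+\Lambda+i\eps A_2',
\]
where $A_2'=B^*(D_2B)+B^*A_2B$ is bounded. The operator $D_1+\tau D_2+\Lambda$ is normal. Its spectrum consists of $N$ translates of a lattice whose cell has area $4\pi^2\eps$. The discs of radius $\sqrt{\eps/N}$ around these points cannot cover the plane. At an uncovered point $z$, the resolvent has norm at most $\sqrt{N/\eps}$. For small $\eps$, a Neumann series shows that $X+\tau Y-z$ is invertible. This is (a).

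\medskip
\textbf{Proof of (ii).} If $N=1$, the drift is a traceless scalar, so it vanishes. Proposition \ref{p:dens} then gives (b).

Next suppose that $\mu\in\R$ is at distance $g>0$ from the spectrum of $\omega\cdot X$. Choose $\omega'$ linearly independent of $\omega$, and put $M=\omega'\cdot X+iR(\omega\cdot X-\mu)$. Both $M^*M$ and $MM^*$ are bounded below by $R^2g^2-{\rm const}\,R$. So $M$ is invertible for large $R$. It is a multiple of some $X+\tau Y-z$ with $\tau\notin\R$, and (a) holds.

\medskip
\textbf{Proof of (iii).} If $P'$ is $C^1$-close to $P$, then the polar part of $P'\Xi$ is a frame for $P'$, and its matrices $A_j$ are uniformly close to those of $P$. Hence (a) is an open condition. Density follows from Theorem \ref{thm2}, whose proof does not use Theorem \ref{thm1}: a projection with a simple Wilson loop satisfies (b).

In an analytic family, parallel transport in $\lambda$ gives frames which are analytic in $(\lambda,k)$. Then $X+\tau Y-z$ is an analytic family of Fredholm operators from $H^1$ to $L^2$. If one member is invertible, then so are all members outside a discrete set.

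\medskip
\textbf{Proof of (iv).} Let $P_+$ be a projection with analytic fibres of rank one and Chern number one. Add an internal space $\C^2$, on which the position acts trivially, and put
\[
P=P_+\otimes\frac{1+\sigma_2}2+\overline{P_+}\otimes\frac{1-\sigma_2}2 .
\]
This projection is real. For $\tau\notin\R$, the operator $P(x_1+\tau x_2)P-z$ is a direct sum of two Cauchy--Riemann operators. By the Riemann--Roch theorem their indices are $1$ and $-1$. So the sum is never invertible, and (a) fails.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We write $e_1=(1,0,\dots,0)$ and $m=d-1$. If $P$ is real, then \eqref{U} gives $\overline{U_{e_1}(s,(0,\theta))}=U_{e_1}(-s,(0,-\theta))$. In particular,
\begin{equation}\label{sym}
\overline{W(\theta)}=W(-\theta)^{-1}.
\end{equation}

\subsection{Proof of (i)}

\textbf{Step 1: diagonalization of the Wilson loop.} The eigenvalues of $W$ never cross. We can therefore write them as $e^{i\lambda_j(\theta)}$, with real analytic functions
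\[
\lambda_1<\dots<\lambda_N<\lambda_1+2\pi\quad\text{on }\R^m .
\]
Extend the list by $\lambda_{j+N}=\lambda_j+2\pi$. A lattice translation of $\theta$ shifts the index by some integer $l$, and it changes $\lambda_1+\dots+\lambda_N$ by $2\pi l$. But $U_{e_1}(s,(0,\theta))$ is a homotopy from the identity to $W$, so $\det W$ has no winding. Hence $l=0$. The functions $\lambda_j$ and the rank one eigenprojections $\pi_j$ are thus periodic.

If $m=1$, each $\pi_j$ has a real analytic periodic unit section \cite{CHN}. If $P$ is real, then \eqref{sym} shows that $W(\theta)$ and $W(-\theta)$ have the same spectrum. The labellings $\lambda_j(\theta)$ and $\lambda_j(-\theta)$ agree at $\theta=0$, and hence everywhere. It follows that $\overline{\pi_j(\theta)}=\pi_j(-\theta)$. By Nenciu's theorem \cite{N}, an analytic periodic rank one projection with this symmetry has an analytic periodic unit section, in any dimension. In both cases we obtain a real analytic periodic unitary $b_1$ with
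\[
b_1^{-1}Wb_1=e^{i\Lambda_1},\qquad \Lambda_1={\rm diag}(\lambda_1,\dots,\lambda_N).
\]

\textbf{Step 2: adiabatic expansion.} We claim that for every $r\ge1$,
\begin{equation}\label{adia}
b_r(\theta+\eta,\eta)^{-1}W_1(\theta,\eta)\,b_r(\theta,\eta)=e^{i\Lambda_r(\theta,\eta)}e^{if_r(\theta,\eta)},\qquad f_r=O(|\eta|^r).
\end{equation}
Here all functions are holomorphic in a complex neighbourhood of $\T^m\times\{0\}$, and $\Lambda_r$ is diagonal with $\Lambda_r(\theta,0)=\Lambda_1(\theta)$. For real arguments, $b_r$ is unitary and $\Lambda_r,f_r$ are Hermitian.

For $r=1$ this follows from Step 1. Assume \eqref{adia} for some $r$. The eigenvalues of $e^{i\Lambda_r}$ are distinct, so there is a unique off-diagonal $g=O(|\eta|^r)$ with
\[
e^{-i\Lambda_r}ge^{i\Lambda_r}-g=f_r-{\rm diag}\,f_r .
\]
Take $b_{r+1}=b_re^{ig}$ and $\Lambda_{r+1}=\Lambda_r+{\rm diag}\,f_r$. The remaining errors come from $g(\theta+\eta,\eta)-g(\theta,\eta)$ and from quadratic terms. Both are $O(|\eta|^{r+1})$, which proves the claim.

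Fix $r=2\nu+5$, with $\nu$ from Lemma \ref{l:kam}. Constants below may depend on $P$ and $r$, but not on $\eps$.

\textbf{Step 3: removal of the diagonal part.} Let $J=[-\eps,\eps]^m$ and $\kappa=\eps^2$. Put
\[
J_0=\{\eta\in J:\ |e^{2\pi in\cdot\eta}-1|\ge\eps^2|n|^{-m-1}\ \text{for all }n\ne0\}.
\]
By \eqref{mono} and Fubini's theorem, $|J\setminus J_0|\le C\eps|J|$.

Let $\hat\Lambda(\eta)$ be the mean of $\Lambda_r$ in $\theta$. For $\eta\in J_0$, solve
\[
\phi(\theta+\eta)-\phi(\theta)=\Lambda_r(\theta,\eta)-\hat\Lambda(\eta)
\]
by Fourier series. The solution is diagonal, and real for real $\theta$. On a fixed strip it is $O(\eps^{-2})$, with Lipschitz constant $O(\eps^{-4})$ in $\eta$. Hence $\operatorname{Im}\phi=O(1)$ for $|\operatorname{Im}\theta|<\kappa$. On this thinner strip, $e^{\pm i\phi}$ is bounded and has Lipschitz constant $O(\eps^{-4})$.

Conjugation by $e^{i\phi}$ turns the right side of \eqref{adia} into $e^{i\hat\Lambda}e^{if}$, where $f=e^{-i\phi}f_re^{i\phi}$. For small $\eps$,
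\[
\|f\|_\kappa\le C\eps^{r-4}\le\kappa^\nu .
\]

\textbf{Step 4: the resonance estimate.} The entries of $\hat\Lambda(0)$ are distinct and differ by less than $2\pi$. So there is a real constant $\varphi$ such that $L=\hat\Lambda-\varphi$ satisfies $\|L(0)\|<\pi$. It remains to verify \eqref{res}. Let $\|L'-L\|_{\rm Lip}\le\kappa$. The Lipschitz constant of $L'$ is at most some $\ell$ independent of $\eps$. Consider
\[
2\pi n\cdot\eta-\lambda(\eta)+\lambda'(\eta),
\]
where $\lambda,\lambda'$ are two of the ordered eigenvalues of $L'$.

Suppose first that $|n|_\infty>\ell$, or that $\lambda$ and $\lambda'$ have the same index. Then \eqref{mono} applies on the lines parallel to a coordinate axis on which $|n_i|$ is maximal. The resonant set has measure at most $C\delta|J|/\eps$, which is much smaller than $\delta|J|/\kappa$ when $\eps$ is small.

In the remaining case, $2\pi n\cdot\eta=O(\eps)$, while $\lambda-\lambda'$ stays at a fixed distance from $2\pi\Z$. The resonant set is then empty for $\delta\le\kappa$.

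Thus Lemma \ref{l:kam} applies for small $\eps$. Together with Lemma \ref{l:cocycle}(ii), it shows that $(1,\eta)$ is a Wannier direction for all $\eta\in J$ outside a set of measure $(C\eps+\eps^2)|J|=O(\eps^d)$.\qed

\subsection{Proof of (ii)}

Openness follows from the continuity of the matrices $A_j$, as in the proof of Theorem \ref{thm1}(iii).

For density it is enough to find a smooth frame with a simple Wilson loop which is $C^1$-close to $\Xi$, and which has the symmetry $\overline{\Xi(k)}=\Xi(-k)$ in the real case. Indeed, the polar part of a high Fej\'er mean of such a frame is real analytic, and it keeps these properties.

We perturb $\Xi$ to the polar part of $\Xi+\sum_j\lambda_j\Upsilon_j$, with small real $\lambda_j$. The $\Upsilon_j$ are smooth, periodic and supported in $0<|k_1|<1/2$, and they satisfy $\Xi^*\Upsilon_j=0$. In the real case we also require $\overline{\Upsilon_j(k)}=\Upsilon_j(-k)$. This imposes no restriction on their values in $0<k_1<1/2$.

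We use the following general position argument. Suppose that a closed condition depends on the frame and on a point $c$ of a compact subset of a manifold. Suppose that, wherever it holds, its codimension with respect to our perturbations exceeds the dimension of the manifold. By compactness, finitely many $\Upsilon_j$ suffice for all $c$. The pairs $(\lambda,c)$ which satisfy the condition, with $\lambda$ small, then lie in countably many submanifolds of dimension less than that of the $\lambda$-space. So for almost every small $\lambda$ the condition holds for no $c$. This conclusion is stable under further small perturbations.

\textbf{Step 1.} Fix distinct points $s_1,\dots,s_{2N+2}$ in $(0,1/2)$. For $\theta\in\T^m$ and a unit vector $v\in\C^N$, consider the condition
\begin{equation}\label{bad}
e^{-2\pi is_jy_1}\,\Xi(0,\theta)v\in\Ran P(s_j,\theta)\quad\text{for all }j .
\end{equation}
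The frame at $k_1=0$ is not perturbed. Since $\dim\cH>N$, each of the $2N+2$ inclusions can be destroyed at first order, independently of the others. The pairs $(\theta,v)$ form a manifold of dimension at most $2N+1$. After a small perturbation we may therefore assume that \eqref{bad} never holds.

\textbf{Step 2.} Put $V(\theta)=U_{e_1}(1/2,(0,\theta))$. We show that, for each $\theta$, the first variations of $V(\theta)$ fill the tangent space of $U(N)$. For $0\le s\le1/2$ let
\[
\psi(s)=\Xi(s,\theta)\,U_{e_1}(s,(0,\theta)),\qquad Z=(D_1+2\pi y_1)\psi .
\]
Then $\psi^*Z=0$. A perturbation $\Upsilon$ changes $\psi$ at first order by $\upsilon=\Upsilon U_{e_1}$, and $\psi^*\upsilon=0$. Differentiating the last identity gives $\psi^*(D_1+2\pi y_1)\upsilon=Z^*\upsilon$. So the connection matrix in the frame $\psi$ changes from zero to $\upsilon^*Z+Z^*\upsilon$, and
\[
V^{-1}\delta V=-i\int_0^{1/2}(\upsilon^*Z+Z^*\upsilon)\,ds .
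\]
Suppose that a Hermitian matrix $Q\ne0$ is orthogonal to all these integrals. Then $Z(s)Q=0$ for $0<s<1/2$. For a unit vector $v\in\Ran Q$ this gives $\psi(s)v=e^{-2\pi isy_1}\Xi(0,\theta)v$. Hence \eqref{bad} holds, contrary to Step 1.

\textbf{Step 3.} We have $W(\theta)=U_{e_1}(-1/2,(0,\theta))^{-1}V(\theta)$. In the real case this reads
\[
W(\theta)={}^tV(-\theta)\,V(\theta).
\]
The unitary matrices with a multiple eigenvalue form a finite union of submanifolds of codimension at least three, and $m\le2$.

Without the reality constraint, we can vary $V(\theta)$ and keep the first factor fixed. By Step 2, the general position argument then applies directly.

In the real case, consider first the finitely many points with $\theta=-\theta$ in $\T^m$. The map $V\mapsto{}^tVV$ is a submersion onto the connected manifold of symmetric unitary matrices. In that manifold, the matrices with a multiple eigenvalue form a proper analytic subset. So we can make the spectrum of $W$ simple at these points, and hence on an open neighbourhood of them.

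On the compact complement of this neighbourhood we have $\theta\ne-\theta$. There we can vary $V(\theta)$ and keep $V(-\theta)$ fixed. By Step 2, the variations of $W(\theta)$ again fill the tangent space of $U(N)$. One more small perturbation removes all multiple eigenvalues.

The final assertion of Theorem \ref{thm2} follows from (i), (ii) and Lemma \ref{l:cocycle}(iii).\qed

\end{document}
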